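\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{examples}[thm]{Examples}
\newtheorem{remark}[thm]{Remark}

\newcommand\DT{\operatorname{DT}}
\newcommand\NC{\operatorname{NC}}
\newcommand\vol{\operatorname{vol}}
\newcommand\Fc{{\mathcal F}}
\newcommand\Jc{{\mathcal J}}
\newcommand\Lc{{\mathcal L}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[Moments of DT--operators]{Closed formulas for moments of DT--operators and their generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We write every renormalized $*$--moment of the quasi--nilpotent DT--operator as a sum of multinomial coefficients, one for each non--crossing pairing. The formula extends to all $\DT(\mu,c)$--operators with $\mu$ rotation invariant, and yields the norms of their powers. For arbitrary $\mu$ we find the moment generating functions in closed form and decide when they are rational. In the quasi--nilpotent case we determine their denominators.
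\end{abstract}

\maketitle

\section*{Introduction}

A rational generating function shows that an array of numbers obeys a linear recurrence, but it may say little about the individual numbers. In this paper we find both the numbers and the generating functions explicitly, for the arrays of $*$--moments of certain operators from free probability. The main tool is a continued fraction in two noncommuting letters, which turns a nonlinear equation for the moments into a linear one.

Let $\mu$ be a compactly supported probability measure on $\mathbf C$ and let $c>0$. Let $\Lambda_d$ be a $d\times d$ diagonal matrix with independent entries of law $\mu$. Let $T_d$ be an independent strictly upper triangular matrix whose entries above the diagonal are independent centered complex gaussians of variance $1/d$. A $\DT(\mu,c)$--operator~\cite{DH} is an element $Z$ of a von Neumann algebra with a faithful normal trace $\tau$ whose $*$--moments are the limits of those of $\Lambda_d+cT_d$. The $\DT(\delta_0,1)$--operator $T$ is quasi--nilpotent. Put
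\[
N(k_1,\ell_1,\dots,k_n,\ell_n)=(m+1)!\,\tau\big((T^*)^{k_1}T^{\ell_1}\cdots(T^*)^{k_n}T^{\ell_n}\big)
\]
when $\sum k_i=\sum\ell_i=m$, and $N=0$ otherwise. Dykema and Yan~\cite[Theorem 2.6]{DY} proved that
\[
F_n=\sum N(k_1,\ell_1,\dots,k_n,\ell_n)\,z_1^{k_1}w_1^{\ell_1}\cdots z_n^{k_n}w_n^{\ell_n}
\]
is rational, and is a sum of monomials divided by products of factors $1-\sum_iz_iw_{\sigma(i)}$, with $\sigma$ a permutation. They computed $F_n$ for $n\le4$.

Our main result gives every coefficient of every $F_n$. Draw the word in $T^*$ and $T$ as a lattice path. Each non--crossing pairing $\pi$ of the up steps with the down steps folds the path into a tree with $m+1$ vertices. Send each vertex to the highest peak that it can reach by going upward in the tree, breaking ties by a fixed order, and let $a_i(\pi)$ be the number of vertices sent to the $i$th peak. We will prove
\begin{equation}\label{eq:introN}
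N(k_1,\ell_1,\dots,k_n,\ell_n)=\sum_\pi\binom{m+1}{a_1(\pi),a_2(\pi),\dots}.
\end{equation}
More generally, if $\mu$ is rotation invariant and
\begin{equation}\label{eq:H}
H(t)=\sum_{a\ge0}h_at^a=\exp\bigg(c^2\int\frac{t}{1-t|\lambda|^2}\,d\mu(\lambda)\bigg),
\end{equation}
then $c^2$ times the corresponding $*$--moment of $Z$ equals $\sum_\pi\prod_ih_{a_i(\pi)}$. It follows that $\|Z^k\|^2=\inf_{t>0}t^{-k}H(t)$. We will also write $F_n$ as a sum over chains of non--crossing partitions, show that its denominator has exactly $\frac1{n+1}\binom{2n}n$ irreducible factors, and extend the chain formula to every $\mu$.

Dykema and Haagerup~\cite[Lemma 2.4]{DH} expressed $N$ as the total number of linear extensions of the same trees. Formula~\eqref{eq:introN} does not agree with theirs term by term. \'Sniady~\cite{S1} proved their conjecture $N(k,\dots,k)=n^{nk}$; see also~\cite{AH}. The closest precedent for~\eqref{eq:introN} is his extension to the palindromic products whose exponents weakly decrease toward the middle, where $N$ counts generalized parking functions~\cite{S2,JS}. Moreover, the case $Z=T$ of our Proposition~\ref{prop:recur} can be deduced from~\cite[Theorems 2 and 3]{S1} by Taylor's formula. To our knowledge, the formula for arbitrary words has not appeared before, even for $T$, nor has its extension to rotation invariant $\mu$.

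Related generating functions occur in matrix models. Eynard and Prats Ferrer~\cite{EP} evaluated gaussian triangular integrals of products of resolvents. Eynard and Orantin~\cite{EO} expressed planar mixed correlations of the two--matrix model as signed sums over planar permutations, and Crawford and Rosenthal~\cite{CR} obtained such sums for the Ginibre ensemble. Those formulas involve division by differences of the variables, and their coefficients are not visibly positive. The linear system in~\S\ref{sec:genfun} is a version, for general $\mu$, of the one in~\cite{CR}. Decomposing an oriented map according to the vertices that can reach a marked vertex, as we do in~\S\ref{sec:mom}, is also the method of~\cite{BEL}.

In~\S\ref{sec:fps}, the continued fraction is introduced and its evolution is computed. In~\S\ref{sec:mom}, the moment formula is proved, together with an identity of symmetric functions of the same shape. In~\S\ref{sec:genfun}, the generating functions are found. In~\S\ref{sec:pow}, we treat the powers of $Z$.

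\section{Formal power series}\label{sec:fps}

A word in the letters $U$ and $D$ is drawn as a path that starts at height $0$ and steps up for $U$ and down for $D$. It is \emph{balanced} if it ends at height $0$, and \emph{low} if, in addition, it never rises above $0$. Let $\Theta$ be the algebra of formal sums $X=\sum X_\omega\,\omega$ over balanced words, multiplied by concatenation, whose coefficients are real polynomials in commuting variables. A series with constant term $1$ is invertible. We write $X\equiv Y$ if $X_\omega=Y_\omega$ for every low word $\omega$. The series congruent to $0$ form a two--sided ideal, which contains $UXD$ for every $X\in\Theta$.

\begin{defi}\label{def:W}
Let $g\in\Theta$ have constant term $1$ and not involve the variable $t$. Put
\[
R_g(t)=\sum_{j\ge0}\ \sum_{\eta_1\cdots\eta_{2j}\text{ balanced}}t^j\,g^{-1}\eta_1g^{-1}\eta_2\cdots g^{-1}\eta_{2j}g^{-1},
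\]
and let $W_g(t)$ be the same sum restricted to low words $\eta_1\cdots\eta_{2j}$.
\end{defi}

A \emph{deletion} of a balanced word $\omega$ is a set $\Fc$, possibly empty, of disjoint intervals of letters of $\omega$, each of the form $U\omega_iD$ with $\omega_i$ balanced. Let $2j(\Fc)$ be the number of letters outside these intervals. For $P\in\Theta$, put $P_\Fc=\prod_iP_{\omega_i}$.

\begin{prop}\label{prop:basic}
Write $W=W_g(t)$ and $R=R_g(t)$.
\begin{enumerate}
\item\label{it:cf} $W$ is the unique series with constant term $1$ such that $W^{-1}=g-tDWU$.
\item\label{it:R} $R=W+tWURDW$. In particular, $R\equiv W$.
\item\label{it:del} If $g=1-UPD$ and $\omega$ is low, then $W_\omega=\sum_\Fc t^{j(\Fc)}P_\Fc$, summed over the deletions of $\omega$. If $g=1-DPU$, the same holds with intervals of the form $D\omega_iU$.
\end{enumerate}
\end{prop}

\begin{proof}
A nonempty low word is uniquely $D\eta'U\eta''$ with $\eta',\eta''$ low. Hence $W=g^{-1}+tg^{-1}DWUW$. This is the equation in~(\ref{it:cf}), and it determines the coefficients by induction on length.

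For~(\ref{it:R}), cut a balanced word that is not low at its first step above height $0$ and at its last step down from height $1$. This writes it uniquely as $\eta'U\eta''D\eta'''$, with $\eta',\eta'''$ low and $\eta''$ balanced.

For~(\ref{it:del}), expand each $g^{-1}$ as a geometric series, and note that removing balanced intervals from a low word leaves a low word.
\end{proof}

Let $\Delta$ act on polynomials in $t$ by $\Delta t^j=t^{j-1}$ for $j\ge1$ and $\Delta1=0$. Then
\begin{equation}\label{eq:Delta}
\frac{p(t)-p(s)}{t-s}=\sum_{j\ge0}s^j\Delta^{j+1}p,\qquad
\frac{tp(t)-sp(s)}{t-s}=(1-s\Delta)^{-1}p.
\end{equation}
We apply $\Delta$ to series coefficientwise.

\begin{prop}\label{prop:flow}
Let $\nu$ be a compactly supported probability measure on $[0,\infty)$ with moments $\nu_j$, and let $\kappa(\zeta)=\sum_{j\ge0}\nu_j\zeta^{j+1}$. Suppose $g=g(x)\in\Theta$ has constant term $1$, has coefficients in $\mathbf R[x]$, and satisfies
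\begin{equation}\label{eq:flow}
\partial_xg=UfD-DfU,\qquad\text{where }f=\int R_g(s)\,d\nu(s).
\end{equation}
Then $W_{g(x)}(t)\equiv e^{x\kappa(\Delta)}W_{g(0)}(t)$.
\end{prop}

\begin{proof}
Write $W=W_g(t)$, $V=W_g(s)$, $R=R_g(s)$ and $E=URD$, so that $R=V+sVEV$. Define
\[
\Lc(X)=W^{-1}XW^{-1}-tDXU.
\]
This map is injective, since it sends a word to itself plus longer words. Differentiating Proposition~\ref{prop:basic}(\ref{it:cf}) gives
\begin{equation}\label{eq:LW}
\Lc(\partial_xW)=-\partial_xg=DfU-UfD.
\end{equation}
Put $Q=W-V$ and
\[
A=Q-(t-s)WEW-sQEQ.
\]
We claim that
\begin{equation}\label{eq:LA}
\Lc(A)=(t-s)(DRU-URD).
\end{equation}
Let $Y=tW-sV$ and $\delta=DYU=V^{-1}-W^{-1}$. Then $W^{-1}Q=\delta V$, $QW^{-1}=V\delta$ and $W^{-1}QW^{-1}=\delta-\delta V\delta$. Therefore
\begin{align*}
W^{-1}AW^{-1}&=\delta-\delta(V+sVEV)\delta-(t-s)E\\
&=\delta-\delta R\delta-(t-s)E\\
&=D(Y-YEY)U-(t-s)E.
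\end{align*}
On the other hand, expanding $Y$ and $Q$ gives
\begin{align*}
Y-YEY-tA&=(Y-tQ)+\big(t(t-s)WEW+tsQEQ-YEY\big)\\
&=(t-s)V+s(t-s)VEV=(t-s)R.
\end{align*}
These two computations prove~\eqref{eq:LA}.

The coefficients of $Q$, hence those of $A$, are divisible by $t-s$, and $\Lc$ does not involve $s$. Divide~\eqref{eq:LA} by $t-s$, integrate against $\nu$, and compare with~\eqref{eq:LW}. Since $\Lc$ is injective and $E\equiv0$, we obtain
\[
\partial_xW=\int\frac A{t-s}\,d\nu(s)\equiv\int\frac{W-V}{t-s}\,d\nu(s)=\kappa(\Delta)W.
\]
For each low word this is a linear differential equation with constant coefficients on a finite dimensional space of polynomials in $t$. The assertion follows.
\end{proof}

There is a discrete counterpart.

\begin{prop}\label{prop:step}
Let $g\in\Theta$ have real coefficients and constant term $1$, and let $s\in\mathbf R$. Put $V=W_g(s)$ and $\tilde g=V^{-1}+sUVD$. Then $W_{\tilde g}(t)\equiv(1-s\Delta)^{-1}W_g(t)$.
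\end{prop}

\begin{proof}
Let $W=W_g(t)$ and $X=(tW-sV)/(t-s)$. From $W-V=W(V^{-1}-W^{-1})V=(t-s)WDXUV$ we get
\[
X-V=tWDXUV,\qquad X-W=sWDXUV.
\]
Put $\widetilde W=(X^{-1}+sUVD)^{-1}$. The second equation gives
\[
XD=WD(1+sXUVD)=WDX\widetilde W^{-1},
\]
so $WDX=XD\widetilde W$. The first equation now reads $V^{-1}-X^{-1}=tD\widetilde WU$. Thus $\widetilde W^{-1}=\tilde g-tD\widetilde WU$, and so $\widetilde W=W_{\tilde g}(t)$. Finally $\widetilde W\equiv X$, and~\eqref{eq:Delta} applies.
\end{proof}

\begin{remark}
For $\nu=\delta_0$, equation~\eqref{eq:flow} is a noncommutative form of the Volterra lattice. The idea of linearizing that lattice by spectral data or continued fractions is due to Kac and van Moerbeke~\cite{KvM} and Moser~\cite{Mo}. Proposition~\ref{prop:step} is analogous to a step of Rutishauser's quotient--difference algorithm.
\end{remark}

\section{Moments}\label{sec:mom}

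Let $Z$ be a $\DT(\mu,c)$--operator and put $q=c^2$. For a word $\omega$, let $\omega(Z)$ be the product obtained by substituting $Z^*$ for $U$ and $Z$ for $D$, and put
\[
P_\omega=q\,\tau(\omega(Z)).
\]

Write a balanced word $\omega$ with $2m$ letters along the sides of a polygon. The gaps between consecutive letters are its \emph{corners}; the empty word has one corner. Let $\NC_2(\omega)$ be the set of non--crossing pairings of the letters in which each pair joins a $U$ to a $D$. Gluing paired sides turns $\pi\in\NC_2(\omega)$ into a tree $\Gamma_\pi$ with $m+1$ vertices~\cite[\S2]{DH}. Orient each edge in the direction in which its letter $U$ is read. Corners that are glued together have the same height, and the height increases by one along each edge. Write $v\preceq v'$ if there is a directed path, possibly of length zero, from $v$ to $v'$.

\begin{defi}\label{def:a}
A \emph{ranking} of $\omega$ is a total order on its corners in which higher corners precede lower ones. Given a ranking and $\pi\in\NC_2(\omega)$, assign each vertex $v$ of $\Gamma_\pi$ to the first of the corners that lie at vertices $v'\succeq v$. Let $a_p(\pi)$ be the number of vertices assigned to the corner $p$.
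\end{defi}

The corner chosen lies at a maximal vertex. So if $m\ge1$, then $a_p(\pi)=0$ unless $p$ is a peak, that is, a corner preceded by $U$ and followed by $D$.

We first recall the Wick expansion. A \emph{partial pairing} $\pi$ of an arbitrary word is a non--crossing pairing, joining $U$'s to $D$'s, of some of its letters. The paired letters form an oriented tree $\Gamma_\pi$, and each unpaired letter lies at one of its vertices. If $i$ unpaired $U$'s and $j$ unpaired $D$'s lie at $v$, put $b(v)=\int\bar\lambda^i\lambda^j\,d\mu$. Let $\vol_q(\pi)$ be the volume of the set of functions $\xi$ from the vertices to $[0,q]$ that increase along the edges.

\begin{prop}[{cf.~\cite[\S2]{DH}}]\label{prop:wick}
For every $\mu$ and every word $\omega$,
\begin{equation}\label{eq:wick}
P_\omega=\sum_\pi\vol_q(\pi)\prod_vb(v),
\end{equation}
where the sum is over the partial pairings of $\omega$.
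\end{prop}

\begin{proof}
Expand the expected normalized trace of $\omega(\Lambda_d+cT_d)$, and apply Wick's formula to the letters taken from $T_d$ or $T_d^*$. A pairing with $e$ pairs contributes $q^ed^{-e-1}$ times a sum over labelings of the glued graph by matrix indices that decrease along the edges. A crossing pairing gives at most $e$ vertices, so it contributes $O(1/d)$. So do the labelings with a repeated index. An injective labeling of a tree has weight $\prod_vb(v)$. Put $\xi=q(1-i/d)$ at a vertex with index $i$, and let $d\to\infty$.
\end{proof}

For the rest of this section, $\mu$ is rotation invariant and $h_a$ is given by~\eqref{eq:H}. By~\eqref{eq:wick}, $P_\omega=0$ unless $\omega$ is balanced, so $P=\sum P_\omega\,\omega$ belongs to $\Theta$.

\begin{prop}\label{prop:recur}
For every low word $\omega$,
\begin{equation}\label{eq:recur}
P_\omega=\sum_\Fc h_{j(\Fc)+1}P_\Fc,
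\end{equation}
where the sum is over the deletions of $\omega$.
\end{prop}

\begin{proof}
Let $\nu$ be the distribution of $|\lambda|^2$ under $\mu$, so that $H=e^{q\kappa}$. Call the vertex at the beginning of the word the root. Define $f_\omega(x)$, for $0\le x\le q$, by the sum~\eqref{eq:wick} with $\xi$ fixed to be $x$ at the root and the volume taken in the other coordinates. Then $f=\sum f_\omega\,\omega$ is supported on balanced words and $P=\int_0^qf\,dx$.

A partially paired word is a concatenation of unpaired letters at the root and of intervals $U\omega'D$ and $D\omega'U$ bounded by outermost pairs. The unpaired letters at the root contribute $\nu_j$ if they form a balanced word of length $2j$, and $0$ otherwise. After summing over the partial pairings of $\omega'$, the two kinds of intervals contribute $\int_x^qf_{\omega'}$ and $\int_0^xf_{\omega'}$, respectively. Hence
\begin{equation}\label{eq:g}
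f=\int R_g(s)\,d\nu(s),\qquad g(x)=1-U\Big(\int_x^qf\Big)D-D\Big(\int_0^xf\Big)U.
\end{equation}
By induction on length, all coefficients are polynomials in $x$. Equation~\eqref{eq:flow} holds, and $g(0)=1-UPD$. By Propositions~\ref{prop:basic} and~\ref{prop:flow}, for low $\omega$ we have
\[
f_\omega(x)=\sum_\Fc P_\Fc\int\big(e^{x\kappa(\Delta)}t^{j(\Fc)}\big)\,d\nu(t).
\]
Now
\[
\int\big(e^{x\kappa(\Delta)}t^j\big)\,d\nu(t)=\sum_{i=0}^j\nu_i\,[\zeta^{j-i}]e^{x\kappa(\zeta)}=[\zeta^{j+1}]\,\kappa(\zeta)e^{x\kappa(\zeta)}.
\]
The integral of this over $0\le x\le q$ is $[\zeta^{j+1}](e^{q\kappa(\zeta)}-1)=h_{j+1}$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $Z$ be a $\DT(\mu,c)$--operator with $\mu$ rotation invariant. For every balanced word $\omega$ and every ranking of $\omega$,
\begin{equation}\label{eq:main}
c^2\,\tau(\omega(Z))=\sum_{\pi\in\NC_2(\omega)}\ \prod_ph_{a_p(\pi)}.
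\end{equation}
\end{thm}

\begin{proof}
We will use only $h_0=1$, the recursion~\eqref{eq:recur}, and the invariance of $P_\omega$ under cyclic rotation of $\omega$. We proceed by induction on length. For the empty word, both sides are $h_1$. Otherwise, rotate $\omega$ so that it begins at the first corner $p_0$ of the ranking. Then $\omega$ is low.

Given $\pi$, let $S$ be the set of vertices $v$ such that $v\preceq v_0$, where $v_0$ is the root. These are exactly the vertices assigned to $p_0$. They form a subtree, and every edge with just one end in $S$ points away from $S$. Such an edge is therefore a pair that bounds an interval $U\omega_iD$. These intervals form a deletion $\Fc$ with $|S|=j(\Fc)+1$, and $\pi$ restricts to pairings $\pi_i\in\NC_2(\omega_i)$.

The remaining letters belong to the edges of $S$, and in each of those pairs the $D$ comes first. A low word has exactly one non--crossing pairing with this property, obtained by matching brackets. Conversely, any deletion $\Fc$ and any pairings $\pi_i\in\NC_2(\omega_i)$, completed by bracket matching, give a pairing of $\omega$ from which they are recovered as above. So $\pi\mapsto(\Fc,(\pi_i))$ is a bijection.

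A directed path that starts in $\Gamma_{\pi_i}$ cannot leave it. The corners of $\omega$ at vertices of $\Gamma_{\pi_i}$ are the gaps inside the interval $U\omega_iD$. The first and last of these gaps lie at the same vertex, and together they form one corner of the cyclic word $\omega_i$. If they are distinct, discard the one that is ranked later; no vertex is assigned to it. This gives a ranking of $\omega_i$ that does not depend on $\pi_i$, and the vertices of $\Gamma_{\pi_i}$ are assigned in the same way in $\omega$ and in $\omega_i$. Therefore
\[
\prod_ph_{a_p(\pi)}=h_{j(\Fc)+1}\prod_i\prod_ph_{a_p(\pi_i)}.
\]
Sum over the $\pi_i$ using the induction hypothesis, and then over $\Fc$ using~\eqref{eq:recur}.
\end{proof}

\begin{cor}\label{cor:N}
Formula~\eqref{eq:introN} holds for all $k_i,\ell_i\ge0$ with $\sum k_i=\sum\ell_i=m$. If $m+1$ is a power of a prime $p$, then $N(k_1,\ell_1,\dots,k_n,\ell_n)\equiv1\pmod p$.
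\end{cor}

\begin{proof}
For $T$ we have $H(t)=e^t$ and $h_a=1/a!$. If $m+1$ is a power of $p$, a multinomial coefficient in~\eqref{eq:introN} is divisible by $p$ unless all vertices are assigned to one corner. That corner must be $p_0$, and this happens for exactly one pairing, the one with $\Fc=\emptyset$.
\end{proof}

\begin{examples}
($n=1$): We get $h_{a+1}=c^2\tau((Z^*)^aZ^a)$. Thus every $P_\omega$ is a polynomial with nonnegative integer coefficients in the numbers $c^2\|Z^a\|_2^2$, $a\ge0$, and this polynomial does not depend on $\mu$ or $c$.

($n=2$): Let $k_1+k_2=\ell_1+\ell_2=m$ and $r=\min(k_1,\ell_1,k_2,\ell_2)\ge1$. Start the word at a highest peak. A nonempty deletion consists of one interval $U^jD^j$ around the other peak, with $j\le r$. So $P_\omega=\sum_{j=0}^rh_jh_{m+1-j}$, and in particular
\[
N(k_1,\ell_1,k_2,\ell_2)=\sum_{j=0}^r\binom{m+1}j.
\]

($n=3$): The word $U^2D^2UDUD$ has five pairings. The nonzero $a_p(\pi)$ are $(5)$, $(4,1)$, $(4,1)$, $(3,2)$ and $(3,1,1)$, so
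\[
N(2,2,1,1,1,1)=1+5+5+10+20=41.
\]
The same five trees have $6$, $7$, $7$, $9$ and $12$ linear extensions.
\end{examples}

The proof also gives an identity of symmetric functions. For $\pi\in\NC_2(\omega)$, let
\[
\Omega_\pi(x_1,\dots,x_r)=\sum_\phi\prod_vx_{\phi(v)},
\]
where $\phi$ runs over the maps from the vertices of $\Gamma_\pi$ to $\{1,\dots,r\}$ that weakly increase along the edges. In general $\Omega_\pi$ is only quasisymmetric. Let $h_a(x_1,\dots,x_r)$ denote the complete homogeneous symmetric polynomial.

\begin{thm}\label{thm:sym}
For every balanced word $\omega$ and every ranking,
\[
\sum_{\pi\in\NC_2(\omega)}\Omega_\pi(x_1,\dots,x_r)=\sum_{\pi\in\NC_2(\omega)}\ \prod_ph_{a_p(\pi)}(x_1,\dots,x_r).
\]
In particular, the left side is symmetric and $h$--positive.
\end{thm}

\begin{proof}
We may take the $x_i$ to be real numbers. In this proof, $P_\omega$ denotes the left side. It is invariant under rotation, so it suffices to prove~\eqref{eq:recur} for it. Let $f_i\in\Theta$ collect the terms in which the root has label $i$, with the weight of the root omitted. Then $P=\sum_ix_if_i$. For $0\le i\le r$ put
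\[
g_i=1-U\Big(\sum_{l>i}x_lf_l\Big)D-D\Big(\sum_{l\le i}x_lf_l\Big)U.
\]
Decomposing at the root gives $f_i^{-1}=g_{i-1}-x_iDf_iU$. Hence $f_i=W_{g_{i-1}}(x_i)$ and $g_i=f_i^{-1}+x_iUf_iD$. By Proposition~\ref{prop:step},
\[
W_{g_{i-1}}(t)\equiv\prod_{l<i}(1-x_l\Delta)^{-1}\,W_{g_0}(t),\qquad g_0=1-UPD.
\]
Setting $t=x_i$, we find that for low $\omega$ the coefficient of $\omega$ in $f_i$ is $\sum_\Fc h_{j(\Fc)}(x_1,\dots,x_i)P_\Fc$. Since $\sum_ix_ih_j(x_1,\dots,x_i)=h_{j+1}(x_1,\dots,x_r)$, equation~\eqref{eq:recur} follows.
\end{proof}

\section{Generating functions}\label{sec:genfun}

In this section $\mu$ is arbitrary. By~\eqref{eq:wick}, $P_\omega=P_\omega(q)$ is a polynomial in $q$ with no constant term. For a polynomial $K(q)$, let $\widehat K$ be obtained by replacing each $q^j$ by $j!\,\theta^j$. Put
\[
F_n^\mu=\sum_{k_i,\ell_i\ge0}\widehat P_{U^{k_1}D^{\ell_1}\cdots U^{k_n}D^{\ell_n}}\;z_1^{k_1}w_1^{\ell_1}\cdots z_n^{k_n}w_n^{\ell_n}.
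\]
These series record the $*$--moments of the $\DT(\mu,c)$--operators for all $c$. Taking $\mu=\delta_0$ and $\theta=1$ gives $F_n$. Write
\[
\alpha_i=\frac1{1-z_i\bar\lambda},\qquad\beta_i=\frac1{1-w_i\lambda},\qquad C(z_i,w_j)=\int\alpha_i\beta_j\,d\mu(\lambda).
\]
Let $\NC(n)$ be the lattice of non--crossing partitions of $\{1,\dots,n\}$. Let $1_n$ be the partition with one block and $0_n$ the partition into singletons.

\begin{defi}\label{def:cut}
Order each nonempty $B\subseteq\{1,\dots,n\}$ cyclically, and let $i^-$ be the predecessor of $i$ in $B$. For such $B$, and for $\sigma\in\NC(n)$, put
\[
u_B=\sum_{i\in B}z_iw_{i^-}C(z_i,w_{i^-}),\qquad u_\sigma=\sum_{B\in\sigma}u_B.
\]
An \emph{arc} of $B$ is a nonempty sequence $J$ of distinct, cyclically consecutive elements of $B$, with first element $J'$ and last element $J''$. Write $\sigma\to\rho$ if $\rho$ is obtained by cutting one block of $\sigma$ into two or more arcs. In that case $\rho\in\NC(n)$, and we put
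\[
y(\sigma,\rho)=\bigg(\prod_{|J|\ge2}z_{J'}w_{J''}\bigg)\int\prod_J\alpha_{J'}\beta_{J''}\,d\mu,
\]
where $J$ runs over the arcs into which the block is cut.
\end{defi}

For $\mu=\delta_0$ all the integrals equal $1$.

\begin{thm}\label{thm:F}
\begin{enumerate}
\item\label{it:chain} For every $\mu$ and $n\ge2$,
\begin{equation}\label{eq:chain}
F_n^\mu=\sum_{1_n=\sigma_0\to\sigma_1\to\dots\to\sigma_r=0_n}
\frac{\theta^r\,y(\sigma_0,\sigma_1)\cdots y(\sigma_{r-1},\sigma_r)}{(1-\theta u_{\sigma_0})(1-\theta u_{\sigma_1})\cdots(1-\theta u_{\sigma_r})}.
\end{equation}
\item\label{it:rat} All the series $F_n^\mu$, $n\ge1$, are rational if and only if $C(z,w)$ is rational.
\item\label{it:den} For $n\ge2$, the denominator of $F_n$ in lowest terms is $\prod_{\sigma\in\NC(n)}(1-u_\sigma)$, where $u_\sigma$ is computed with $\mu=\delta_0$.
\end{enumerate}
\end{thm}

\begin{proof}
For $B=\{i_1<\dots<i_s\}$, let
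\[
G_B(q)=\sum P_{U^{k_{i_1}}D^{\ell_{i_1}}\cdots U^{k_{i_s}}D^{\ell_{i_s}}}(q)\prod_{i\in B}z_i^{k_i}w_i^{\ell_i},
\]
summed over all nonnegative exponents. By the trace property, $B$ may equally be listed starting from any of its elements.

In the volume $\vol_q(\pi)$, single out the vertex $v$ at which $\xi$ is smallest. It is a minimal vertex of $\Gamma_\pi$, and the other coordinates range over $[\xi(v),q]$. Hence $\partial_q\vol_q(\pi)$ is the sum, over the minimal vertices $v$, of the product of the volumes $\vol_q$ of the components of $\Gamma_\pi\setminus\{v\}$.

The edges at such a vertex $v$ bound disjoint cyclic intervals $U\omega'D$ of the word, and all other letters are unpaired and lie at $v$. One of these intervals begins in some run $U^{k_i}$ and ends in some run $D^{\ell_j}$, so it determines an arc $J$ from $i$ to $j$. The letters of $U^{k_i}$ before the interval are unpaired and lie at $v$, because intervals end in $D$. Likewise, so are the letters of $D^{\ell_j}$ after it. Thus the arcs are disjoint. Summing over the exponents and the partial pairings of $\omega'$, the arc $J$ contributes $z_i\alpha_i\,G_J\,w_j\beta_j$. An index $i$ that lies in no arc contributes $\alpha_i\beta_i$. The integral over $\lambda$ supplies $b(v)$. Therefore
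\begin{equation}\label{eq:dG}
\partial_qG_B=\int\sum_\Jc\ \prod_{J\in\Jc}z_{J'}w_{J''}\alpha_{J'}\beta_{J''}G_J\prod_{i\in B\setminus\bigcup\Jc}\alpha_i\beta_i\;d\mu,
\end{equation}
where $\Jc$ runs over all sets of disjoint arcs of $B$, including the empty set. Here $B$ itself occurs as an arc in $|B|$ ways, and those terms add up to $u_BG_B$.

Put $K_B=G_B$ if $|B|\ge2$, put $K_{\{i\}}=1+z_iw_iG_{\{i\}}$, and put $K_\sigma=\prod_{B\in\sigma}K_B$. Equation~\eqref{eq:dG} gives $\partial_qK_{\{i\}}=u_{\{i\}}K_{\{i\}}$. For $|B|\ge2$, regard each uncovered index as an arc of length one. The terms of~\eqref{eq:dG} other than $u_BG_B$ are then grouped according to the ways of cutting $B$ into two or more arcs, and an arc $\{i\}$ contributes $\alpha_i\beta_iK_{\{i\}}$. By the product rule,
\[
\partial_qK_\sigma=u_\sigma K_\sigma+\sum_{\sigma\to\rho}y(\sigma,\rho)K_\rho.
\]
Moreover, $K_\sigma(0)$ is $1$ if $\sigma=0_n$ and is $0$ otherwise. Since $\theta\,\widehat{\partial_qK}=\widehat K-K(0)$, we obtain
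\[
(1-\theta u_\sigma)\widehat K_\sigma=K_\sigma(0)+\theta\sum_{\sigma\to\rho}y(\sigma,\rho)\widehat K_\rho.
\]
Iterating from $\widehat K_{1_n}=F_n^\mu$ proves~(\ref{it:chain}).

For~(\ref{it:rat}), the equation for $K_{\{1\}}$ gives $F_1^\mu=\theta C/(1-\theta z_1w_1C)$, with $C=C(z_1,w_1)$. So $F_1^\mu$ is rational if and only if $C$ is. Partial fractions in $\bar\lambda$ and in $\lambda$ express each $y(\sigma,\rho)$ as a combination of the $C(z_i,w_j)$ with rational coefficients. Thus~\eqref{eq:chain} is rational whenever $C$ is.

For~(\ref{it:den}), take $\mu=\delta_0$ and $\theta=1$. The polynomials $1-u_\sigma$ are irreducible. They are also distinct, since $\sigma$ is the partition into cycles of the permutation $i\mapsto i^-$. By~\eqref{eq:chain}, $\Pi=F_n\prod_\rho(1-u_\rho)$ is a polynomial. We must show that no $1-u_\sigma$ divides it.

Fix $\sigma$, and set $z_i=w_{i^-}=\epsilon i$, with predecessors taken in the blocks of $\sigma$ and with $\epsilon>0$ chosen so that $u_\sigma=1$. By the rearrangement inequality, $u_\rho<1$ for every $\rho\ne\sigma$. At this point, each chain through $\sigma$ makes a positive contribution to $\Pi$, and the other chains contribute zero. There is a chain through $\sigma$, because every covering relation in $\NC(n)$ cuts a block into two arcs. Hence $\Pi>0$ at a zero of $1-u_\sigma$.
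\end{proof}

\begin{examples}
Let $\mu=\delta_0$. A chain in~\eqref{eq:chain} has $1\le r\le n-1$. Its numerator is a monomial of degree $r-1$ in the $z_i$ and of degree $r-1$ in the $w_i$, since each block other than $\{1,\dots,n\}$ that has two or more elements is created once and cut once. Thus Theorem~\ref{thm:F} contains~\cite[Theorem 2.6]{DY}. For $n=2,3,4$ there are $1$, $4$ and $25$ chains, which are the terms found in~\cite{DY}. For instance,
\[
F_3=\frac1{(1-u_{123})(1-u_{1|2|3})}\bigg(1+\frac{z_1w_2}{1-u_{12|3}}+\frac{z_2w_3}{1-u_{1|23}}+\frac{z_3w_1}{1-u_{13|2}}\bigg).
\]

By~(\ref{it:rat}), the $F_n^\mu$ are also rational if $\mu$ has finite support, or if $\mu$ is Haar measure on the unit circle, where $C=1/(1-zw)$.
\end{examples}

\section{Powers and their norms}\label{sec:pow}

We return to rotation invariant $\mu$. Let $r_\mu$ be the largest modulus of a point in the support of $\mu$, and read $r_\mu^{-2}$ as $\infty$ if $r_\mu=0$.

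\begin{thm}\label{thm:pow}
For all $k,n\ge1$,
\begin{equation}\label{eq:pow}
\tau\big(((Z^*)^kZ^k)^n\big)=\frac1{nc^2}\,[t^{nk+1}]\,H(t)^n,
\end{equation}
and
\begin{equation}\label{eq:norm}
\|Z^k\|^2=\inf_{0<t<r_\mu^{-2}}\ t^{-k}\exp\bigg(c^2\int\frac t{1-t|\lambda|^2}\,d\mu(\lambda)\bigg).
\end{equation}
\end{thm}

\begin{proof}
The first part follows the plan of \'Sniady's proof for $T$ in~\cite{S1}. Let $\bar\omega$ be obtained from $\omega$ by interchanging $U$ and $D$. Substituting $q-\xi$ for $\xi$ in~\eqref{eq:wick} shows $P_{\bar\omega}=P_\omega$. Let $\omega_n=(D^kU^k)^n$, and let $\Psi_n(t)=\sum_\Fc t^{j(\Fc)}P_\Fc$, summed over the deletions of $\omega_n$. With $g$ as in~\eqref{eq:g}, this is the coefficient of $\omega_n$ in $W_{g(0)}(t)$.

We have $\omega_n=D^k\bar\omega_{n-1}U^k$, and every interval of a deletion lies in the middle part. After interchanging the letters, a deletion becomes a set of disjoint balanced intervals $D\omega'U$ in $\omega_{n-1}$. Since $g(q)=1-DPU$, Proposition~\ref{prop:basic}(\ref{it:del}) shows that $\Psi_n$ is $t^k$ times the coefficient of $\omega_{n-1}$ in $W_{g(q)}(t)$. By Proposition~\ref{prop:flow},
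\[
\Psi_n=t^kH(\Delta)\Psi_{n-1},\qquad\Psi_1=t^k.
\]
Iterating this and applying~\eqref{eq:recur}, we get
\[
P_{\omega_n}=\sum h_{b_1}h_{b_2}\cdots h_{b_n},
\]
summed over the nonnegative integers with $b_1+\dots+b_n=nk+1$ and $b_1+\dots+b_i\le ik$ for all $i<n$. By the cycle lemma~\cite{Ra}, exactly one of the $n$ rotations of any sequence of $n$ integers with sum $nk+1$ satisfies these inequalities. This proves~\eqref{eq:pow}.

Since $\tau$ is faithful, $\|Z^k\|^2$ is the limit of the $n$th roots of~\eqref{eq:pow}. All the $h_a$ are positive, so $[t^{nk+1}]H^n\le t^{-nk-1}H(t)^n$ for $0<t<r_\mu^{-2}$. This gives the inequality $\le$ in~\eqref{eq:norm}.

For the reverse inequality, let $L>k$ and $H_L(t)=\sum_{a\le L}h_at^a$, and let $t_L$ minimize $t^{-k}H_L(t)$ on $(0,\infty)$. The probability distribution $h_at_L^a/H_L(t_L)$ on $\{0,\dots,L\}$ has mean $k$ and full support. By the local limit theorem, a sum of $n$ independent samples from it equals $nk+1$ with probability of order $n^{-1/2}$. As $[t^{nk+1}]H^n\ge[t^{nk+1}]H_L^n$, it follows that
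\[
\|Z^k\|^2\ge t_L^{-k}H_L(t_L)\ge\max(t_L^{-k},\,h_{k+1}t_L).
\]
So the $t_L$ have a limit point $t_*\in(0,\infty)$. Since $H_L$ increases with $L$, we get $\|Z^k\|^2\ge t_*^{-k}\sum_ah_at_*^a$. Because $h_{a+1}\ge c^2\int|\lambda|^{2a}d\mu$, convergence of this series forces $t_*\le r_\mu^{-2}$. Letting $t$ increase to $t_*$ shows that $t_*^{-k}\sum_ah_at_*^a$ is at least the infimum in~\eqref{eq:norm}.
\end{proof}

\begin{examples}
For $T$ we have $H=e^t$, and we recover \'Sniady's value $n^{nk}/(nk+1)!$ together with $\|T^k\|^2=(e/k)^k$.

If $\mu$ is uniform on the unit disk and $c=1$, then $Z$ is circular~\cite{DH} and $H=1/(1-t)$. Formula~\eqref{eq:main} counts non--crossing pairings, and~\eqref{eq:norm} gives the known value $(k+1)^{k+1}/k^k$; see~\cite{La}.

If $\mu$ is Haar measure on the unit circle, then $H=\exp(c^2t/(1-t))$. For $c^2=1/2$ and $k=1$ the infimum is attained at $t=1/2$, and $\|Z\|^2=2\sqrt e$.
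\end{examples}

\end{document}
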